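\documentclass[aps,prd,onecolumn,amssymb]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,bm}
\allowdisplaybreaks[4]
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Gravitational wave memory of the hairy Kiselev black hole from the coupled field equations: fractional tails and the imprint of the hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kiselev solution is a standard model of a black hole in a non-vacuum environment, and gravitational memory has been proposed as a probe of its surrounding field $(N,\omega)$ and its hair $(\alpha,l)$. In that proposal the gravitational wave (GW) pulse is prescribed by hand, and null infinity is treated only for $\omega=0$. This paper propagates a pulse from past to future null infinity with the linearized Einstein and matter equations, the source being realized by nonlinear electrodynamics. The analysis covers $-1/3\le\omega\le1$, all radiative multipoles and both parities, under explicit stability conditions. For $\omega>-1/3$ the total displacement memory is independent of every black hole parameter, and there is no velocity memory at null infinity. The parameters control how the memory builds up. For $-1/3<\omega<1/3$, $\omega\neq0$, the displacement collected between the times $-u$ and $u$ falls short of the total by a term proportional to $Nu^{-(1+3\omega)}$, whose coefficient is found in closed form. The same coefficient governs the Bondi mass carried away by a long pulse. At $\omega=-1/3$ the displacement generically grows logarithmically. Finally, the hair produces an exponential precursor with an explicit amplitude. It follows that for $\omega>-1/3$, $\omega\ne0$, the quadrupole response of a hairy black hole determines $m$, $N$, $\omega$, $\alpha$ and $l$ separately.
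\end{abstract}
\maketitle

\section{Introduction}

Observations of merging binaries \cite{ligo} and images of supermassive compact objects \cite{eht} have made the geometry of black holes accessible to experiment. Real black holes are surrounded by matter, so it is natural to ask which properties of that matter are recorded in gravitational waves (GWs). The Kiselev solution \cite{kiselev} is a convenient setting for this question. It describes a black hole in an anisotropic field of strength $N$ and equation of state parameter $\omega$. Gravitational decoupling \cite{ovalle} adds a hair with coupling $\alpha$ and length $l$, which gives the hairy Kiselev black hole \cite{hairy}.

One candidate observable is the memory effect, the lasting displacement of free masses after a pulse has passed \cite{zp,christ}. It is described at null infinity by the Bondi-Sachs formalism \cite{bondi,sachs}. Its sources in linear theory were classified in \cite{mw}, and a wave entering from past null infinity is one of them. The soft graviton theorem shows that the final displacement is approached as $1/u$, where $u$ is the retarded time \cite{sen}. A universal $u^{-2}$ tail in the reflection of waves by a black hole was obtained in \cite{rp}, for a single wave equation and metric functions of the form $1+\mathcal{O}(1/r)$. Growing memory for slowly decaying initial data was found in \cite{bieri}. In \cite{alna}, a scalar field was evolved numerically in a halo of finite mass, and both the memory and the late decay rate were found to be independent of the halo. Memory in a medium \cite{blas,modre} and in mergers of black holes with scalar hair \cite{gasp} has been studied more recently, as has the axial stability of charged Kiselev black holes \cite{wang}.

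The closest earlier work is that of Hadi, Rezaei Akbarieh and Mota \cite{hadi}, who applied the method of \cite{cbc} to the hairy Kiselev black hole. They computed the Bondi mass for $\omega=0$ and integrated pairs of geodesics numerically for $\omega=0,1/3,2/3$. The geodesic method has since been applied to regular black holes \cite{ak}. Three points remain open in this approach. First, the pulse is chosen in advance, so the background cannot act on it. Second, the parameters enter the Bondi mass of \cite{hadi} through the constant $-m+N/2$, which cancels between any two retarded times. Third, the hair is kept only inside the mass $m$, so it cannot be distinguished from a change of mass.

Our objective is to settle these points for a pulse that enters from past null infinity and obeys the linearized field equations. The main results are the Bondi mass law (\ref{energy}), the memory laws (\ref{total})--(\ref{loglaw}) with the coefficient (\ref{P}), and the hair signals (\ref{precursor}) and (\ref{precursor0}). No expansion in $m$, $N$ or $\alpha$ is made. For $\omega<0$ the surrounding field has infinite mass, and the universal behavior found in \cite{rp,alna} no longer holds. We take the perturbation equations from Moreno and Sarbach \cite{ms}. The Born expansion about the centrifugal barrier follows Ching et al.\ \cite{ching}, who related fractional powers in a single potential to fractional tails. The integral kernel used for the hair is that of inverse scattering theory \cite{marchenko}.

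Section (II) describes the background and our assumptions, and section (III) connects its perturbations to the Bondi-Sachs data. Section (IV) derives the low-frequency response and the radiated Bondi mass. Section (V) treats the displacement and velocity memory of neighboring geodesics, and section (VI) isolates the hair. Section (VII) contains our conclusions. We set $G=c=1$.

\section{Hairy Kiselev black hole}

In this section we specify the geometry and the dynamics of its source. The line element is \cite{hairy}
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=1-\frac{2m}{r}+\frac{N}{r^{s}}+\alpha e^{-r/\M},\qquad s=1+3\omega,
\end{equation}
where $m=\M+\alpha l/2$. The tortoise coordinate $x$ obeys $dx=dr/f$, and $u=t-x$, $v=t+x$. The source has $T^t_t=T^r_r=-\rho$, with $8\pi r^2\rho=1-f-rf'$. We shall need the two functions
\begin{equation}\label{D}
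D=-8\pi r^3\rho'=\frac{(s-1)(s+2)N}{r^s}+\alpha\Big(\frac{r^2}{\M^2}-2\Big)e^{-r/\M},
\qquad \kappa=-\frac{rD'}{2D}.
\end{equation}

A static energy-momentum tensor does not determine how the matter responds to a wave, so an action is required. We use
\begin{equation}\label{action}
\frac{1}{4\pi}\int d^4x\sqrt{-g}\,\Big[\frac{R}{4}-\mathcal{L}(F)\Big],\qquad F=\frac14F_{\mu\nu}F^{\mu\nu}.
\end{equation}
A magnetic monopole of charge $q$ generates (\ref{metric}) if $\mathcal{L}(q^2/2r^4)=4\pi\rho(r)$ \cite{bronnikov}. For $\alpha=0$ this is the power-Maxwell realization of the Kiselev solution \cite{dariescu}. One finds $D=4q^2\mathcal{L}_F/r^2$ and $\kappa=1+2F\mathcal{L}_{FF}/\mathcal{L}_F$. The charge $q$ drops out of everything below.

We assume $-1/3\le\omega\le1$, so that $0\le s\le4$. We also take $\alpha\ge0$ and $\M>0$, with $\omega N>0$ if $\omega\ne0$ and $N>-1$ if $\omega=-1/3$. The largest zero $r_h$ of $f$ is assumed to exist and to be simple. For $r\ge r_h$ we require
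\begin{equation}\label{hyp}
D>0,\qquad\qquad 0\le\kappa\le3+\frac{36}{D}.
\end{equation}
The first inequality is the strict null energy condition in the transverse directions. The second is needed only for even-parity waves.

For $\alpha=0$ and $\omega\neq0$ both conditions hold, because $\kappa=s/2$. If $\omega>-1/3$ they persist for small $\alpha$. For $\omega=0$ and $\alpha>0$, the first holds when $r_h>\sqrt2\,\M$, and the second holds when $r_h\ge(1+\sqrt3)\M$ and $\alpha\le50$. The case $\omega=\alpha=0$ is the Schwarzschild solution of mass $m-N/2$, which we include by omitting the matter perturbation.

Since $\rho$ decreases to zero, it is positive. Then $[r(1-f)]'=8\pi r^2\rho$ gives $0<f<1$ outside the horizon.

\section{Bondi-Sachs formalism and the GW pulse}

This section relates the data at null infinity to solutions of the field equations. Near future null infinity the angular part of the Bondi-Sachs metric is $r^2\gamma_{AB}+rC_{AB}+\dots$, where $\gamma_{AB}$ is the unit sphere metric and $C_{AB}$ is the shear. The news $N_{AB}=\partial_uC_{AB}$ carries away the Bondi mass
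\begin{equation}\label{flux}
E=\frac{1}{32\pi}\int du\,d\Omega\;N_{AB}N^{AB}.
\end{equation}
This flux remains finite for $\omega<0$, where the total mass diverges. The same definitions apply at past null infinity, with $v$ in place of $u$.

We consider one tensor harmonic of order $j\ge2$, with shear amplitudes $C^{\rm in}(v)$ and $C^{\rm out}(u)$, and write
\begin{equation}
L=j(j+1),\qquad \lambda=L-2 .
\end{equation}
Upper signs refer to even parity and lower signs to odd parity. The angular pattern used in the Bondi-Sachs analysis of \cite{hadi} is the even one with $j=2$.

Moreno and Sarbach reduced the linearized equations of (\ref{action}) to a system for a gauge-invariant pair $\Psi=(\Psi_1,\Psi_2)$, where $\Psi_1$ is gravitational and $\Psi_2$ describes the matter. The result is given in Eqs.~(26) and (47) of \cite{ms}. It applies to a magnetic background through their duality (8); see also \cite{nomura}. In our notation it reads
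\begin{equation}\label{master}
(\partial_t^2-\partial_x^2+V)\Psi=0,\qquad
V={\rm diag}\Big(\frac{\partial_x^2\chi_i}{\chi_i}\Big)+\frac{f}{r^2}\,U_\pm,\qquad
\chi_1=r^{\pm1},\quad\chi_2=(r\sqrt D)^{\pm1},
\end{equation}
with
\begin{equation}\label{U}
U_-=\begin{pmatrix}\lambda&-\sqrt{\lambda D}\\-\sqrt{\lambda D}&L+D\end{pmatrix},\qquad
U_+=\frac{1}{a+\lambda}\begin{pmatrix}\lambda A&-\sqrt{\lambda D}\,(A+2f\kappa)\\
-\sqrt{\lambda D}\,(A+2f\kappa)&\kappa L(a+\lambda)+D(A+4f\kappa)\end{pmatrix},
\end{equation}
and
\begin{equation}
a=2(1-f)+rf',\qquad c_1=\lambda+2(1-f)-rf',\qquad A=c_1+\frac{2f(\lambda+D)}{a+\lambda}.
\end{equation}

Both matrices are non-negative under (\ref{hyp}), by the determinant argument of \cite{ms}. For odd parity, $\det U_-=\lambda L$. For even parity, $a(r_h)>0$ and $(ra)'=D$ give $a>0$, while $c_1=\lambda+1-f+8\pi r^2\rho\ge\lambda$. The diagonal entries are therefore positive. Using $L\ge6$, $\lambda\ge4$ and $f\le1$, we also have
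\begin{equation}
\frac{(a+\lambda)^2}{\lambda}\det U_+=\kappa\Big\{L\big[(a+\lambda)c_1+2f(\lambda+D)\big]-4f^2\kappa D\Big\}
\ge4f^2\kappa\,(36+3D-\kappa D)\ge0 .
\end{equation}
Hence the conserved energy
\begin{equation}\label{en}
\int dx\,\Big[|\partial_t\Psi|^2+\sum_i\big|\chi_i\,\partial_x(\Psi_i/\chi_i)\big|^2+\frac{f}{r^2}\Psi^\dagger U_\pm\Psi\Big]
\end{equation}
has a non-negative density, and there are no growing modes.

To identify the shear we use the gauge-invariant metric amplitudes $h_a$ (odd) and $H_{ab}$, $K$ (even) of \cite{ms}, where $a,b$ label the $(t,r)$ plane. In the odd sector $h=\lambda^{-1/2}*d(r\Psi_1)$. In the even sector $H_{ab}$ is traceless, and Eqs.~(43) and (45) of \cite{ms}, with the definition of their potential $\zeta$, give
\begin{equation}
K=-2\lambda^{-1/2}\partial_x\Psi_1+\mathcal{O}(r^{-1}),\qquad H_{ab}\nabla^ar\,dx^b=r\,dK+\mathcal{O}(1).
\end{equation}
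For an outgoing wave, the leading term is thus $H_{uu}=-2\lambda^{-1/2}r\,\partial_u^2\Psi_1$. On the other hand, a shear $C(u)$ has the invariants $H_{uu}=r\,\partial_u^2C$ and $h_u=-\frac r2\partial_uC$. The same relations hold with $v$ in place of $u$. It follows that $C=-2\Psi_1/\sqrt\lambda$ at both infinities for even parity. For odd parity the factor has the same size but opposite signs at the two infinities, because $*$ acts with opposite signs on $du$ and $dv$.

Let $e_1=(1,0)$. A purely gravitational incident wave with time dependence $e^{-i\sigma t}$ is described by
\begin{equation}\label{scat}
\Psi_\sigma\simeq e_1e^{-i\sigma x}+\bm R\,e^{i\sigma x}\quad(x\to\infty),\qquad
\Psi_\sigma\simeq\bm T\,e^{-i\sigma x}\quad(x\to-\infty).
\end{equation}
The second channel is modified for $\omega=0$, as explained in the next section. Since $V$ is real and symmetric, flux is conserved and $|R_1|^2+|R_2|^2+|\bm T|^2=1$. Flux conservation also shows that a solution without an incident wave vanishes, so $\Psi_\sigma$ exists and is unique for real $\sigma\ne0$.

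We take the incident news $\dot C^{\rm in}$ to be smooth and rapidly decreasing together with its derivatives. Its transform is $\hat n(\sigma)=\int\dot C^{\rm in}e^{i\sigma v}dv$, and $\hat n(0)=\Delta C^{\rm in}$ is the incident memory. Superposing the solutions (\ref{scat}) to form $\partial_t\Psi$, we obtain
\begin{equation}\label{response}
\dot C^{\rm out}(u)=\varsigma\int\frac{d\sigma}{2\pi}\,S(\sigma)\,\hat n(\sigma)\,e^{-i\sigma u},\qquad
S=(-1)^{j+1}R_1,\qquad\varsigma=\mp(-1)^j .
\end{equation}
Here $|S|\le1$ and $S(-\sigma)=\overline{S(\sigma)}$. In flat space $S=1$, and $\varsigma$ expresses the antipodal identification of the two celestial spheres.

\section{Kiselev black hole and the radiated Bondi mass}

In this section we determine $S$ for small $\sigma>0$ and apply the result to (\ref{flux}). We first take $s>0$ and $s\ne1$. Let $\delta=\min(s,1)$, and let $\epsilon$ denote an arbitrarily small positive number. At large distances,
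\begin{align}
r&=x+\frac{N}{1-s}x^{1-s}-2m\ln x+{\rm const}+\mathcal{O}(x^{1-2\delta+\epsilon}),\\
r^2V_{11}&=L+\frac{N}{r^s}\Big[L+s+2+(1\pm1)\frac{(s+1)(s+2)}{\lambda}\Big]+\frac{\rm const}{r}+\mathcal{O}(r^{-2\delta}).
\end{align}
Expanding the other entries in the same way, we find $V=x^{-2}{\rm diag}(n_i^2-\frac14)+W$, where
\begin{equation}\label{W}
\begin{aligned}
W_{11}&=w_\pm Nx^{-2-s}+(4mL\ln x+{\rm const})\,x^{-3}+\mathcal{O}(x^{-2-2\delta+\epsilon}),\\
W_{12}&=-g_\pm x^{-2-s/2}\big[1+\mathcal{O}(x^{-\delta+\epsilon})\big],\qquad W_{22}=\mathcal{O}(x^{-2-\delta+\epsilon}).
\end{aligned}
\end{equation}
The constants are $n_1=j+\frac12$ and
\begin{equation}\label{consts}
\begin{aligned}
&\text{even:}&n_2^2&=\frac{sL}{2}+\frac{(s-1)^2}{4},&g_+^2&=(s-1)(s+2)N\,\frac{(L+s)^2}{\lambda},&w_+&=w_-+\frac{2(s+1)(s+2)}{\lambda},\\
&\text{odd:}&n_2^2&=L+\frac{(s-3)^2}{4},&g_-^2&=(s-1)(s+2)N\lambda,&w_-&=s+2+L\,\frac{s+1}{s-1}.
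\end{aligned}
\end{equation}
Two factors of $W_{12}$ contribute at the same order in $\sigma$ as the first term of $W_{11}$, so the matter perturbation cannot be dropped. With $n_0=\min(n_1,n_2)$, Eq.~(\ref{consts}) gives $2n_0\ge\min(s+1,2\sqrt6)$. Therefore
\begin{equation}\label{n0}
2n_0>1,\qquad2n_0>s,\qquad2n_0\ge2\delta .
\end{equation}

We first solve the equation in a far region $x\ge x_0$. Define $\hat J_n(z)=\sqrt{\pi z/2}\,J_n(z)$ and $\hat H_n(z)=i\sqrt{\pi z/2}\,H^{(1)}_n(z)$. The outgoing Green function for $W=0$ is diagonal, with entries
\begin{equation}
G_i(x,y)=\sigma^{-1}\hat J_{n_i}(\sigma x_<)\,\hat H_{n_i}(\sigma x_>).
\end{equation}
Put $\langle x\rangle=\min(\sigma x,1)$, and let $c$ denote constants independent of $\sigma$. The bounds $|\hat J_n(\sigma x)|\le c\langle x\rangle^{1/2+n}$ and $|\hat H_n(\sigma x)|\le c\langle x\rangle^{1/2-n}$ imply
\begin{equation}
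|G_i(x,y)|\le c\,\sigma^{-1}\langle x\rangle^{1/2+\gamma}\langle y\rangle^{1/2-\gamma}\qquad\text{for every }|\gamma|\le n_0 .
\end{equation}
We introduce the norms $\|\Psi\|_\gamma=\sup_{x\ge x_0}\langle x\rangle^{-1/2-\gamma}|\Psi(x)|$. Using $\langle y\rangle\le\sigma y$, we obtain
\begin{equation}\label{key}
\|GW\Psi\|_{\gamma-\eta}\le c\,\sigma^\eta\,\|\Psi\|_\gamma\int_{x_0}^\infty y^{1+\eta}|W(y)|\,dy,\qquad\eta\ge0,\quad|\gamma-\eta|\le n_0 .
\end{equation}
The same bound holds for each entry of $W$ separately. Taking $\eta=0$, we fix $x_0$ so large that $GW$ has norm at most $1/2$ for all $|\gamma|\le n_0$. The Born series
\begin{equation}
\Psi^0=\sum_{k\ge0}(-GW)^k\,e_1\hat J_{n_1}(\sigma x)
\end{equation}
then converges to an exact solution with $\|\Psi^0\|_{n_0}\le c$.

Repeated use of (\ref{key}), starting from $\gamma=n_0$, gives a counting rule. A term whose factors of $W$ decay as $x^{-2-\eta_1},\dots,x^{-2-\eta_k}$ has an outgoing amplitude
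\begin{equation}\label{count}
\mathcal{O}\big(\sigma^{\min(\eta_1+\dots+\eta_k,\,2n_0)-\epsilon}\big).
\end{equation}
The sum of all terms of order $k$ or more is bounded in the same way as the terms of order $k$, because $(1+GW)^{-1}$ is bounded in every norm.

Next we impose the boundary condition at the horizon. Let $\Phi$ be the matrix solution that behaves as $e^{-i\sigma x}$ times the identity for $x\to-\infty$. Since $V$ decays exponentially there, $\Phi$ is analytic in a strip about the real $\sigma$ axis. A matrix of outgoing solutions is
\begin{equation}
\Xi=(1+GW)^{-1}\,{\rm diag}\Big[\frac{\hat H_{n_i}(\sigma x)}{\hat H_{n_i}(\sigma x_0)}\Big],\qquad
|\Xi|\le c\,\Big(\frac{\langle x\rangle}{\langle x_0\rangle}\Big)^{1/2-n_0}.
\end{equation}
We require $\Psi^0+\Xi\bm b$ and $\Phi\bm d$ to have equal values and derivatives at $x_0$. These are four linear equations for the vectors $\bm b$ and $\bm d$.

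As $\sigma\to0$, dominated convergence in the series for $\Xi$ shows that its columns tend to two independent static solutions. These are $\mathcal{O}(x^{1/2-n_0})$, with derivatives $\mathcal{O}(x^{-1/2-n_0})$. If the limiting linear system were singular, a nonzero static solution with this decay would be regular at the horizon. Integration by parts would show that its energy (\ref{en}) vanishes, since the boundary terms tend to zero. Then $\Psi_i\propto\chi_i$ and $U_\pm\Psi=0$. For odd parity, $\det U_->0$ forces $\Psi=0$. For even parity, $\chi_1=r$ is unbounded, so $\Psi_1=0$, and then $(U_+)_{22}>0$ gives $\Psi_2=0$.

The system is therefore uniformly invertible for small $\sigma$. The data of $\Psi^0$ at $x_0$ are $\mathcal{O}(\sigma^{1/2+n_0})$, and hence so are $\bm b$ and $\bm d$. We now use $\hat H_n\simeq e^{i[z-(n-1/2)\pi/2]}$ and $\hat J_n={\rm Im}\,\hat H_n$ to read off the amplitudes:
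\begin{equation}\label{Si}
S_k=\delta_{k1}-\frac{2i}{\sigma}\int_{x_0}^\infty\hat J_{n_k}(\sigma x)\,(W\Psi^0)_k\,dx+\mathcal{O}(\sigma^{2n_0}),\qquad
|\bm T|^2=\mathcal{O}(\sigma^{1+2n_0}).
\end{equation}
Here $S_1=S$ and $|S_2|=|R_2|$.

The leading term of $S_2$ contains one factor of $W_{12}$. With $Y(z)=z^{-2-s/2}\hat J_{n_1}(z)$, it equals $2ig_\pm\sigma^{s/2}\int_0^\infty Y\hat J_{n_2}dz$. All other terms are $o(\sigma^{s/2})$, by (\ref{n0}) and (\ref{count}). The integral is of Weber-Schafheitlin type and is given by Eq.~10.22.57 of \cite{dlmf}. Flux conservation then yields
\begin{equation}\label{modS}
1-|S|^2=P\sigma^s+o(\sigma^s),
\end{equation}
where $P=4g_\pm^2\big(\int_0^\infty Y\hat J_{n_2}dz\big)^2$, that is,
\begin{equation}\label{P}
\boxed{\;P=\frac{\pi^2g_\pm^2}{2^{s+2}}\left[
\frac{\Gamma\big(1+\frac s2\big)\,\Gamma\big(\frac{n_1+n_2}{2}-\frac s4\big)}
{\Gamma\big(1+\frac s4+\frac{n_1+n_2}{2}\big)\,\Gamma\big(1+\frac s4+\frac{n_1-n_2}{2}\big)\,\Gamma\big(1+\frac s4-\frac{n_1-n_2}{2}\big)}\right]^2 .\;}
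\end{equation}
Thus $P$ is $N$ times a known function of $\omega$ and $j$. It is strictly positive whenever $|n_1-n_2|<2$. This covers every odd multipole, since there $|n_1^2-n_2^2|\le2$. It also covers the even quadrupole, for which $\frac12<n_2<4$. For even parity and $j\ge3$, $P$ can vanish only at isolated values of $\omega$.

We turn to $S$ itself. Every term in $S$ contains an even number of off-diagonal factors, and each such factor has $\eta=s/2\ge\delta/2$. By (\ref{count}), only two contributions can exceed $\mathcal{O}(\sigma^{2\delta-\epsilon})$. They are the displayed part of $W_{11}$ at first order and the leading part of $W_{12}W_{21}$ at second order. Their integrals may be extended to $z=0$ at a cost $\mathcal{O}(\sigma^{2n_0-\epsilon})$. Since $\int_0^\infty\hat J_{n_1}^2z^{-3}dz=1/(2L)$, we arrive at
\begin{equation}\label{S}
S=1+4im\,\sigma\ln\sigma+ib_0\sigma-\Big(\frac P2+iQ\Big)\sigma^s+\mathcal{O}(\sigma^{2\delta-\epsilon}),
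\end{equation}
where $b_0$ is a real constant and
\begin{equation}\label{Q}
Q=2w_\pm N\int_0^\infty\frac{\hat J_{n_1}^2}{z^{2+s}}\,dz
-4g_\pm^2\int_0^\infty dz\,Y(z)\,{\rm Re}\,\hat H_{n_2}(z)\int_0^zdz'\,Y(z')\hat J_{n_2}(z').
\end{equation}
For $s\ge2$ the $\sigma^s$ term of (\ref{S}) is absorbed in the error, while (\ref{modS}) remains valid.

Two values of $\omega$ remain. For $\omega=0$ and $\alpha>0$, the coupling $V_{12}$ decays exponentially and $V_{22}=1/(4\M^2)+\mathcal{O}(x^{-1})$. The matter channel is then closed for $\sigma<1/(2\M)$, and we require $\Psi_2$ to decay. We set $n_0=n_1$ and $W_{22}=V_{22}-1/(4\M^2)$. We replace $\hat H_{n_2}(\sigma x)$ by $e^{-\mu x}$ and $G_2$ by $e^{-\mu|x-y|}/(2\mu)$, where $\mu^2=1/(4\M^2)-\sigma^2$. This kernel is bounded in all our norms, so $G_2W_{22}$ has norm $\mathcal{O}(1/x_0)$, and the series and the matching work as before. In each term of $S$ beyond first order, the first and the last factor each supply $\sigma^{1-\epsilon}$. Hence (\ref{S}) holds with $\delta=1$, $P=Q=0$ and $m$ replaced by $m-N/2$. Moreover, $1-|S|^2=\mathcal{O}(\sigma^{2j+2})$.

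For $\omega=-1/3$ we have $r\simeq(1+N)x$ and $V=Bx^{-2}+\mathcal{O}(x^{-3}\ln x)$, with a constant matrix $B\ge0$. After a constant rotation that diagonalizes $B$, the same argument applies with $n_0\ge\frac12$. It gives
\begin{equation}\label{S0}
S=S_0+\mathcal{O}(\sigma^{1-\epsilon}),\qquad S_0=(-1)^j\Big[e^{-i\pi(\sqrt{B+1/4}-1/2)}\Big]_{11}.
\end{equation}
For even parity, $a\to2|N|$, $D\to2|N|$, $\kappa\to0$ and $A\to L$ at infinity. Then $B$ is $L/(1+N)$ times the projector onto $(\sqrt\lambda,-\sqrt{2|N|})$, and
\begin{equation}\label{S0even}
S_0=\frac{\lambda\,e^{-i\pi(j_*-j)}+2(-1)^j|N|}{\lambda+2|N|},\qquad j_*(j_*+1)=\frac{L}{1+N},\quad j_*>0 .
\end{equation}

We can now evaluate the Bondi mass carried away by the reflected news. We take the profile of \cite{hadi} with a width $\tau$, namely $\dot C^{\rm in}=A_0\,{\rm sech}^2(v/\tau)$, for which $\hat n=\pi A_0\tau^2\sigma/\sinh(\pi\sigma\tau/2)$. By Parseval's theorem, $E^{\rm out}/E^{\rm in}$ is the average of $|S|^2$ with weight $|\hat n|^2$. We use (\ref{modS}), dominated convergence, and the integral $\int_0^\infty y^p\sinh^{-2}y\,dy=2^{1-p}\Gamma(p+1)\zeta(p)$. For $-1/3<\omega\le1$ and $\tau\to\infty$, the result is
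\begin{equation}\label{energy}
\boxed{\;\frac{E^{\rm out}}{E^{\rm in}}=1-\frac{3\,\Gamma(s+3)\,\zeta(s+2)}{\pi^{s+2}}\,\frac{P}{\tau^{s}}+o(\tau^{-s}).\;}
\end{equation}
At this order the missing energy leaves as waves of the surrounding field. Absorption by the horizon is of higher order.

The case $\omega=1/3$, $\alpha=0$ provides a check, since it is the Reissner-Nordstr\"om solution with squared charge $N$. For $j=2$, Eq.~(\ref{P}) gives $\sqrt P=\frac43\sqrt N$ for even parity and $\sqrt P=\frac23\sqrt N$ for odd parity. The known graviton-photon conversion amplitudes have the magnitudes $\frac12\sqrt N\cot(\theta/2)(1\pm\cos\theta)$ \cite{delogi,dolan}. Projecting them onto $j=2$ gives $2\sqrt N\sigma$ and $\frac23\sqrt N\sigma$ for the sum and the difference of the two partial-wave amplitudes, in agreement with our values.

\section{Gravitational memory effects and geodesic deviation}

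We now translate the response into the motion of two neighboring free masses. Let $\xi^A$ be their transverse separation in an orthonormal frame, and let them be at relative rest in the far past. The limit $r\to\infty$ is taken first, at fixed $u$. Background tides are $\mathcal{O}(r^{-2})$ or smaller, so at order $1/r$ the geodesic deviation equation integrates to
\begin{equation}\label{dev}
\partial_u\xi_A=\frac{1}{2r}N_{AB}\,\xi^B,\qquad
\xi_A(u_2)-\xi_A(u_1)=\frac{1}{2r}\big[C_{AB}(u_2)-C_{AB}(u_1)\big]\xi^B .
\end{equation}
The relative velocity is therefore measured by $\dot C^{\rm out}$, and the displacement by the change of $C^{\rm out}$.

The integrand of (\ref{response}) is absolutely integrable, so $\dot C^{\rm out}\to0$ as $|u|\to\infty$ by the Riemann-Lebesgue lemma. Hence there is no velocity memory at null infinity for any $\omega$ in our range. The displacement collected in the window $[-u,u]$ is governed by
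\begin{equation}
\Delta(u)=C^{\rm out}(u)-C^{\rm out}(-u)=\varsigma\int\frac{d\sigma}{\pi}\,\frac{\sin\sigma u}{\sigma}\,S(\sigma)\,\hat n(\sigma).
\end{equation}
By (\ref{S}) and (\ref{S0}), $S$ is H\"older continuous on each side of $\sigma=0$. Dirichlet's integral then gives $\Delta(\infty)=\varsigma\,\Delta C^{\rm in}\,{\rm Re}\,S(0^+)$. In particular,
\begin{equation}\label{total}
\boxed{\;\Delta(\infty)=\varsigma\,\Delta C^{\rm in}\qquad(-1/3<\omega\le1).\;}
\end{equation}
The total memory is the same as in flat space, even when the surrounding field has infinite mass. This does not conflict with the parameter dependence found numerically in \cite{hadi,ak}, which concerns coordinate separations at a finite distance under a prescribed pulse.

To find the rate of approach, we need bounds on the derivatives of $S$. For $\omega\ne0$, the potential is analytic for large $|x|$ in a narrow sector about the real axis, and it has the same expansion there. For complex $\sigma$ with small $|\arg\sigma|$, we repeat the construction of section (IV) along the ray on which $z=\sigma x$ is real. The estimates are unchanged, and the limiting matching determinant remains nonzero by continuity. At fixed $z$ the equation depends analytically on $\sigma$, so $S$ is analytic in this sector for small $|\sigma|$. By Cauchy's formula, the errors in (\ref{S}) and (\ref{S0}) may be differentiated any number of times, at the cost of one power of $\sigma$ each time.

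The same rotation continues $S$ to a neighborhood of the whole positive axis, where flux conservation excludes poles. For large $\sigma$ in a strip of fixed width, the ordinary Born series in $V/\sigma$ converges and $S$ is bounded. All derivatives of $S$ are therefore bounded away from $\sigma=0$. For $\omega=0$ the argument near $\sigma=0$ still applies, but the matter channel opens at $\sigma=1/(2\M)$. In that case only, the tail formula below is restricted to pulses whose spectrum lies in a sufficiently small interval about $\sigma=0$.

An error $\mathcal{O}(\sigma^p)$ with these derivative bounds contributes $\mathcal{O}(|u|^{-1-p})$ to (\ref{response}). To see this, split the integral smoothly at $|\sigma|=1/|u|$ and integrate the outer part by parts repeatedly. The terms $1+ib_0\sigma$ are smooth across $\sigma=0$ and leave no tail. The other terms follow from the distributional transform
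\begin{equation}
\int_0^\infty\sigma^pe^{-i\sigma u}d\sigma=\Gamma(1+p)\,|u|^{-1-p}\,e^{-\frac{i\pi}{2}(1+p)\,{\rm sgn}\,u}\qquad(u\ne0)
\end{equation}
and its derivative with respect to $p$. We integrate the news, using $C^{\rm out}(-\infty)=0$ and (\ref{total}). For $\omega>-1/3$ and $|u|\to\infty$ we find
\begin{equation}\label{tail}
C^{\rm out}(u)=\varsigma\,\Delta C^{\rm in}\left[\Theta(u)+\frac{2m}{|u|}
+\frac{\Gamma(s)}{\pi|u|^s}\Big(Q\cos\frac{\pi s}{2}-\frac P2\,{\rm sgn}(u)\sin\frac{\pi s}{2}\Big)\right]+\mathcal{O}(|u|^{-2\delta+\epsilon}),
\end{equation}
where $\Theta$ is the step function.

The term $2m/|u|$ is the familiar mass tail \cite{sen,rp}. The last term is due to the Kiselev field, and for $\omega<0$ it decays more slowly than the mass tail. As a check, for $s\to1$ we have $P\to0$ and $Q\simeq2N/(s-1)$. The last term then tends to $-N/|u|$, which reproduces the replacement $m\to m-N/2$ found at $\omega=0$.

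The terms containing $m$ and $Q$ are even in $u$, so they cancel in a symmetric window. For $-1/3<\omega<1/3$ and $\omega\neq0$ we have $s<2\delta$, and we are left with
\begin{equation}\label{window}
\boxed{\;\Delta(u)=\varsigma\,\Delta C^{\rm in}\left[1-\frac{\Gamma(s)}{\pi}\sin\frac{\pi s}{2}\;\frac{P}{u^{1+3\omega}}\right]+\mathcal{O}(u^{-2\delta+\epsilon}).\;}
\end{equation}
Whenever $P>0$ and $\Delta C^{\rm in}\ne0$, the collected displacement approaches its final size from below. The exponent measures $\omega$, and the coefficient then measures $N$ through (\ref{P}). Neither depends on the mass or on the hair. A calculation with a single test field would miss this term, because $P$ comes entirely from the coupling to the surrounding matter.

At $\omega=-1/3$, the imaginary part of $S$ jumps at $\sigma=0$. The same transform, with $p=0$, gives
\begin{equation}\label{loglaw}
\dot C^{\rm out}(u)=\varsigma\,\Delta C^{\rm in}\,\frac{{\rm Im}\,S_0}{\pi u}+\mathcal{O}(|u|^{-2+\epsilon}),\qquad
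\Delta(\infty)=\varsigma\,\Delta C^{\rm in}\,{\rm Re}\,S_0 .
\end{equation}
The displacement measured from any fixed time now grows as $\ln u$, provided $\Delta C^{\rm in}\,{\rm Im}\,S_0\ne0$. By (\ref{S0even}), ${\rm Im}\,S_0\ne0$ for even parity unless $j_*$ is an integer. The condition $\omega>-1/3$ in (\ref{total}) is therefore sharp.

\section{Gravitational memory effects and the hair}

At fixed $m$, the hair changes the potential at large $x$ by an exponentially small amount. By (\ref{count}) and (\ref{Si}), it changes $S$ only by $\mathcal{O}(\sigma^{2n_0-\epsilon})$, which is why it is absent from the laws above. In this section we show that it can be read from the earliest part of the signal, which is reflected before the pulse comes near the black hole.

Let $\omega>-1/3$ and $\alpha>0$, and let the incident news have compact support. A tilde marks the solution with the same $m$, $N$ and $\omega$ but without the exponential term. The function $r\tilde f$ is convex and is negative at $r_h$, so this solution is also a black hole covered by section (II). We choose the two tortoise coordinates to agree at infinity and put $\Delta V=V-\tilde V$. The Wronskian of the two solutions (\ref{scat}) gives the exact identity
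\begin{equation}\label{wr}
2i\sigma\,(R_1-\tilde R_1)=\int_{-\infty}^\infty\tilde\Psi_\sigma^{T}\,\Delta V\,\Psi_\sigma\,dx .
\end{equation}

Since there are no growing modes, the inverse Fourier transform of $\Psi_\sigma$ is the causal solution produced by an incident impulse. It consists of the impulse itself, supported on $v=0$, and a wake $\Theta(v)\,k(v,x)$. Integrating $4\partial_u\partial_v\Psi=-V\Psi$ gives the Volterra equation
\begin{equation}\label{volterra}
k(v,x)=-\frac12\int_{x-v/2}^\infty V(y)\,e_1\,dy-\frac12\int_0^vdv'\int_{x-(v-v')/2}^\infty V(y)\,k(v',y)\,dy .
\end{equation}
Let $\mathcal{R}(u)$ be the inverse transform of $R_1-\tilde R_1$. At $u=-2X$, Eq.~(\ref{wr}) becomes
\begin{equation}\label{three}
\begin{aligned}
-2\,\partial_u\mathcal{R}={}&\frac12\Delta V_{11}(X)+\int_0^\infty dy\;e_1^T\,\Delta V(X+y)\,(k+\tilde k)(2y,X+y)\\
&+\int_0^\infty dy\int_0^{2y}dv\;\tilde k(2y-v,X+y)^T\,\Delta V(X+y)\,k(v,X+y).
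\end{aligned}
\end{equation}
Only points with $x-v/2\ge X$ occur here. We evaluate this expression for $X\to\infty$.

Suppose first that $\omega\ne0$. We have $\int_X^\infty|V_{ii}|\,dy\le c/X$ and $\int_X^\infty|V_{12}|\,dy\le cX^{-1-s/2}$. Gronwall's inequality applied to (\ref{volterra}) gives
\begin{equation}\label{gron}
|k_1|+X^{s/2}|k_2|\le cX^{-1}e^{cv/X},
\end{equation}
and the same bound holds for $\tilde k$. For bounded $v$ and $x-X$, the first term of (\ref{volterra}) dominates. By (\ref{W}) and (\ref{consts}),
\begin{equation}
k_2\simeq\tilde k_2\simeq\frac{\beta_\pm}{r}\sqrt{\frac D\lambda},\qquad\beta_-=\frac{\lambda}{s+2},\qquad\beta_+=1+\beta_- ,
\end{equation}
where $\simeq$ means that the ratio tends to one.

Put $Z=\alpha\M^{-2}e^{-r/\M}$. From (\ref{D}), the hair changes $D$ by $r^2Z$ and $\kappa$ by $r^3Z/(2\M D)$ at leading order. It changes $f$ and $r(x)$ only by $\mathcal{O}(Z)$. For even parity, Eqs.~(\ref{master}) and (\ref{U}) then give
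\begin{equation}
\Delta V_{11}\simeq\frac{2Z}{\lambda},\qquad
\Delta V_{12}\simeq-\frac{rZ}{\M\sqrt{\lambda D}},\qquad
\Delta V_{22}\simeq\frac{r^2Z}{2\M^2D}.
\end{equation}
For odd parity the first two entries are smaller by a factor of order $1/r$, and $\Delta V_{22}$ has the opposite sign.

The exponential decay of $Z$ and the bound (\ref{gron}) allow us to use dominated convergence in (\ref{three}). The terms containing $k_1$ or $\tilde k_1$ are $\mathcal{O}(Z/X)$. The remaining integrals are $\int_0^\infty e^{-y/\M}dy=\M$ and $\int_0^\infty2y\,e^{-y/\M}dy=2\M^2$. For even parity the three terms of (\ref{three}) add up to $(1-2\beta_++\beta_+^2)Z/\lambda$. For odd parity only the last survives, and it equals $-\beta_-^2Z/\lambda$. Hence
\begin{equation}
\partial_u\mathcal{R}\simeq\mp\frac{\lambda\,Z}{2(s+2)^2}.
\end{equation}

By section (III), the difference of the outgoing news is the convolution of $\pm\mathcal{R}$ with $\dot C^{\rm in}$. We integrate twice from $u=-\infty$, where the news and the shear vanish. Let $r_u$ be the radius with $x(r_u)=-u/2$. For both parities and $u\to-\infty$, we obtain
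\begin{equation}\label{precursor}
\boxed{\;C^{\rm out}-\tilde C^{\rm out}=-\frac{2(j-1)(j+2)}{9(1+\omega)^2}\;\alpha\,e^{-r_u/\M}\,\big[I+o(1)\big],\qquad
I=\int\dot C^{\rm in}(v)\,e^{-v/2\M}\,dv .\;}
\end{equation}

For $\omega=0$ we consider odd parity. The comparison solution is Schwarzschild, so only the first row of $\Delta V$ enters (\ref{three}). Here $\Delta V_{11}\simeq\M Z/r$ and $V_{12}=\mathcal{O}(\sqrt Z/r)$. In the second component of (\ref{volterra}), we move the constant $1/(4\M^2)$ from $V_{22}$ into the propagator. This multiplies the kernel by the Riemann function of the Klein-Gordon equation, which is a Bessel function $J_0$ of real argument and is bounded by one. Gronwall's inequality, with $k_2$ weighted by the value of $\sqrt Z/r$ at $x-v/2$, gives
\begin{equation}
|k_1|\le cX^{-1}e^{cv/X},\qquad|k_2|\le cX^{-1}\sqrt{Z(r_u)}\;e^{cv/X}.
\end{equation}
The integrals in (\ref{three}) are thus $\mathcal{O}(Z/X^2)$, and the first term dominates. In place of (\ref{precursor}) we find
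\begin{equation}\label{precursor0}
C^{\rm out}-\tilde C^{\rm out}=\frac{\alpha\M}{r_u}\,e^{-r_u/\M}\,\big[I+o(1)\big]\qquad(\omega=0,\ \text{odd parity}).
\end{equation}

These results allow the black hole to be identified. Suppose that two backgrounds with $\omega>-1/3$ have the same quadrupole response $S(\sigma)$. The parity may be odd, or it may be even if $\omega\ne0$.

First, Eq.~(\ref{modS}) with $P>0$ shows that the two backgrounds have the same $\omega$ and, if $\omega\ne0$, the same $N$. The case $\omega=0$ is recognized by $1-|S|^2=\mathcal{O}(\sigma^6)$.

Second, a mass difference $\Delta m$ would change $W_{11}$ by $4L\,\Delta m\,x^{-3}\ln x+\mathcal{O}(x^{-3})$ and the other entries by $\mathcal{O}(x^{-3}\ln x)$. By (\ref{n0}), (\ref{count}) and (\ref{Si}), it would change $S$ by $4i\Delta m\,\sigma\ln\sigma+\mathcal{O}(\sigma)$. Hence the masses agree. For $\omega=0$, Eq.~(\ref{S}) gives this conclusion directly for $m-N/2$.

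Third, a shift $x_s$ between the origins of the two tortoise coordinates would multiply $S$ by $e^{-2i\sigma x_s}$. The hair changes $S$ only by $o(\sigma)$, so $x_s=0$.

Finally, we apply (\ref{precursor}) or (\ref{precursor0}) to a pulse with non-negative news, for which $I>0$. It shows that the values of $\alpha$ agree and, if $\alpha>0$, that the values of $\M$ agree. Then $l=2(m-\M)/\alpha$ is fixed as well when $\omega\neq0$.

For $\omega\ne0$ and $\alpha>0$, the quadrupole response therefore determines all of $m$, $N$, $\omega$, $\alpha$ and $l$. For $\omega=0$ it determines $\alpha$, $\M$ and $\alpha l-N$, which are the only combinations present in the metric.

\section{Conclusion}

We have computed the memory of a GW pulse reflected by a hairy Kiselev black hole, with the metric and the surrounding matter both obeying their linearized field equations. This extends the analysis at null infinity in \cite{hadi} from a prescribed quadrupole pulse at $\omega=0$ to a dynamical pulse of any radiative multipole and parity for $-1/3\le\omega\le1$.

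The final displacement (\ref{total}) carries no information about the black hole when $\omega>-1/3$, and the final relative velocity vanishes. The information lies in the way the displacement accumulates. The surrounding field produces the fractional tail (\ref{window}) and the deficit (\ref{energy}) in the radiated Bondi mass, both governed by the closed expression (\ref{P}). At $\omega=-1/3$ the tail turns into logarithmic growth. The hair produces the precursor (\ref{precursor}), whose rate measures $\M$ and whose amplitude measures $\alpha$. This separates the hair from the mass.

The results are of first order in the wave amplitude, so they do not include the nonlinear memory of \cite{christ}. They assume the matter action (\ref{action}) and the conditions (\ref{hyp}), and a different matter model with the same static metric may give different coefficients. They also require a detector at a distance much larger than $|u|$. The precursor is exponentially small, so the identification of the hair holds in principle and is not a forecast for a detector. Waves generated by a source orbiting the black hole, and rotating backgrounds, are left for future work.

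\section*{Data availability statement}
This work is analytical and uses no data.

\end{document}
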